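\documentclass[11pt]{amsart}
\usepackage{amsfonts, amsthm, amsmath, amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\def\C{\mathbb{C}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\HH{\mathfrak{H}}
\def\D{\mathcal{D}}
\def\M{\mathcal{M}}
\def\PP{\mathcal{P}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\lcm}{\operatorname{lcm}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{Algebraic Hecke relations and genus-zero functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Carnahan proved that a weakly Hecke-monic function is a congruence genus-zero function or is of trigonometric type, provided that it has a pole at infinity and algebraic integer coefficients. We remove the pole, the integrality, the convergence, and the monicity. Suppose that the Hecke transforms of a formal $q$-series at two primes span an infinite dimensional space. If they are rational functions of the series, then the series is a congruence genus-zero function or a fractional linear transform of a trigonometric one. If they are merely algebraic functions of it, then it is algebraic over $\C(j)$ or $\C(q)$. One prime does not suffice. For Hecke-monic functions we can in addition allow the acting group element to have infinite order.
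\end{abstract}

\maketitle

\tableofcontents

\subsubsection*{Introduction}

By a congruence group we mean a discrete subgroup $\Gamma \subset SL_2(\R)$ containing some $\Gamma(N)$, and we write $X_\Gamma$ for the compactified quotient of the upper half-plane $\HH$. A congruence genus-zero function, or Hauptmodul, is a generator of the function field of some such $X_\Gamma$. It is called holomorphic if it has no pole in $\HH$. Suitable Hecke operators preserve the function field of $X_\Gamma$, so they carry a Hauptmodul to rational functions of itself. This paper is about the converse.

The converse became important with monstrous moonshine \cite{CN79}. The Lie algebra in Borcherds's proof \cite{B92} supplies Hecke-type identities among characters, namely the replication formulas of \cite{N84}, and one would like to read the genus-zero property directly from them. Kozlov \cite{K94} turned complete replicability into modular equations. Cummins and Gannon \cite{CG97} showed that a series $q^{-1}+O(q)$ with algebraic integer coefficients and enough modular equations is a Hauptmodul or has the form $q^{-1}+\zeta q$; see also \cite{C02}. Carnahan \cite{C10} carried this over to functions $f(g,h,\tau)$ indexed by commuting pairs in a finite group, using the equivariant Hecke operators $T_n$ of \cite{G07}. He calls $f$ weakly Hecke-monic for $(g,h)$ if each $nT_nf(g,h,\tau)$ is a monic polynomial of degree $n$ in $f(g,h,\tau)$. His main theorem, \cite[Theorem 4.6]{C10}, says that if such a function is holomorphic on $\HH$, has a pole at infinity, and has algebraic integer coefficients, then it is a holomorphic congruence genus-zero function or is of trigonometric type. Recent work of Culf and Sebbar \cite{CS26} controls the replicates of a function without arithmetic hypotheses, but it retains the pole and starts from invariance under $\Gamma_0(N)$.

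Carnahan's theorem leaves two questions.
\begin{enumerate}
\item Are the side conditions necessary? The pole is a real restriction in applications. The characters of the non-Fricke Lie algebras of \cite{C12} are weakly Hecke-monic, but they are regular at infinity, so the theorem says nothing about them.
\item Is monicity necessary? Its role is to make the Hecke transforms span the ring $\C[f]$ modulo constants. That ring is then Hecke-stable, and this is the source of the modular equations on which the proofs in \cite{CG97}, \cite{C02} and \cite{C10} rest. If the transforms are only known to be rational or algebraic functions of $f$, then there is no Hecke-stable ring to begin with.
\end{enumerate}

The answer to both questions is no. Let $f(g,h,\tau)$ be a formal series with complex coefficients, with or without a pole. Fix two primes $p \neq \ell$ congruent to $1$ modulo the orders of $g$ and $h$, and let $K$ be the field generated over $\C$ by the $T_nf(g,h,\tau)$ with $n=p^i\ell^k$. We assume that these transforms span an infinite dimensional space, which is needed to exclude Hecke eigenseries. Our main result, Theorem \ref{thm:main}, says the following.
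\begin{itemize}
\item $K$ is algebraic over $\C(f)$ if and only if $f$ is algebraic over $\C(q)$ or $\C(j)$.
\item If $K$ is finite over $\C(f)$, then $K$ is the function field of a congruence group, or $K=\C(q^{-\lambda}+\zeta q^\lambda)$ with $\zeta$ zero or a root of unity.
\item In particular, if the transforms are rational functions of $f$, then $f$ is a congruence genus-zero function or a fractional linear transform of $q^{-\lambda}+\zeta q^\lambda$.
\end{itemize}
The expectation that two primes should be enough comes from the conjectures of Cohn and McKay \cite{CM96} and of Cummins (see \cite[Conjecture 1]{G05}). Those concern series $q^{-1}+O(q)$ that are assumed to satisfy modular equations.

When the transforms are polynomials of degree $n$, we can also let $h$ have infinite order. Theorem \ref{thm:monic} says that every nonconstant weakly Hecke-monic formal series, for any group, is a holomorphic congruence genus-zero function or has the form $c_-q^{-\lambda}+c_0+c_+q^\lambda$. Here $g$, which governs the exponents of $q$, still has finite order. We do not know whether $h$ may have infinite order when the transforms are only rational functions of $f$.

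The main new step is to read a Hecke relation as an abelian relation of a web. Bol's bound \cite{B32} on the rank of a web then produces an algebraic relation between $f(\tau)$ and $f(p^2\tau)$. Two such relations give commuting correspondences of a curve, and we need an analogue of Ritt's theorem on commuting rational maps \cite{R23}, in the orbifold form due to Eremenko \cite{E90}. We prove the case that we need using Willis's theory of tidy subgroups \cite{W04}. The study of a correspondence through a locally compact group of field automorphisms appears in \cite{K18}, finite complete sets are studied in \cite{B23}, and the use of Margulis's theorem for \'etale correspondences is as in \cite{M98}. The later steps use the unbounded denominators theorem \cite{CDT25} and two theorems of Mordell--Lang type.

\subsubsection*{Summary} Section 1 reduces the equivariant operators to operations on ordinary Laurent series. Section 2 extracts algebraic relations from Hecke relations, and section 3 shows that two of them force algebraicity over $\C(q)$ or $\C(j)$. In section 4 we rule out branch points and noncongruence subgroups. In section 5 we construct symmetries and prove the two theorems. Section 6 contains special cases, and examples showing that the hypotheses are needed.

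\section{Equivariant Hecke operators}

Write $e(x)=\exp(2\pi i x)$ and $q=e(\tau)$, and let $\PP=\bigcup_n \C((q^{1/n}))$ be the algebraically closed field of formal Puiseux series. Let $B$ be the group of maps $\beta(\tau)=r\tau+s$ with $r \in \Q_{>0}$ and $s\in\Q$. We call $r$ the slope of $\beta$. This group acts on $\PP$ by field automorphisms $\psi \mapsto \psi\circ\beta$, where $q^\lambda\circ\beta=e(\lambda s)q^{\lambda r}$.

\begin{defn} Let $g$ and $h$ be commuting elements of a group, with $g$ of finite order $M$. A formal function for $(g,h)$ assigns a series $f(x,y,\tau)\in\PP$ to each pair $(x,y)=(g^d,g^{-b}h^a)$ with $a,d>0$ and $b \in \Z$, in such a way that $f(x,xy,\tau)=f(x,y,\tau+1)$. Its Hecke transforms are given by
\[ nT_nf(g,h,\tau)=\sum_{ad=n}\ \sum_{0\le b<d} f\left(g^d,g^{-b}h^a,\frac{a\tau+b}{d}\right). \]
It is weakly Hecke-monic if this is a monic polynomial of degree $n$ in $f(g,h,\tau)$ for every $n \ge 1$.
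\end{defn}

These are the definitions of \cite{C10}, with convergence and finiteness of the group omitted. For $g=h=1$ we obtain the usual weight zero operators $T_n$ on $\C((q))$. They commute, $T_{mn}=T_mT_n$ for coprime $m$ and $n$, and $T_{p^k}$ is a polynomial of degree $k$ in $T_p$.

\begin{defn} Let $\Sigma$ be an infinite set of primes. A polynomial system on $\Sigma$ is a family of series $\phi_n\in\C((q))$, indexed by the squarefree products $n$ of primes in $\Sigma$, such that $\phi=\phi_1$ is nonconstant, $\phi_n$ is a polynomial of degree $n$ in $\phi$, and
\begin{equation}\label{eq:system}
\phi_{pm}(\tau)-\sum_{0\le b<p}\phi_m\left(\frac{\tau+b}{p}\right)\in\C((q^p))
\end{equation}
whenever $p\in\Sigma$ and $pm$ is an index.
\end{defn}

Since $\C((q^p))$ is fixed by $\tau\mapsto\tau+1/p$, a polynomial system satisfies
\begin{equation}\label{eq:difference}
\phi_{pm}\left(\tau+\frac1p\right)-\phi_{pm}(\tau)=\sum_{0\le b<p}\left(\phi_m\left(\frac{\tau+b}{p}+\frac1{p^2}\right)-\phi_m\left(\frac{\tau+b}{p}\right)\right).
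\end{equation}

\begin{lem}\label{lem:reduce}
Let $f$ be a formal function for $(g,h)$. Put $\phi_n(\tau)=nT_nf(g,h,M\tau)$ and $\phi=\phi_1$, so that $\phi\in\C((q))$.
\begin{enumerate}
\item If $h$ has finite order and all prime factors of $n$ are $1$ modulo $\lcm(|g|,|h|)$, then $\phi_n=nT_n\phi$.
\item If $f$ is weakly Hecke-monic and $\phi$ is nonconstant, then the $\phi_n$ form a polynomial system on the set of primes congruent to $1$ modulo $M$.
\end{enumerate}
\end{lem}
\begin{proof}
Put $\phi^{(a)}(\tau)=f(g,h^a,M\tau)$. This has period one, so we may write it as $\sum_{k \in \Z} c_a(k)q^k$. Suppose that all prime factors of $n$ are $1$ modulo $M$. Each summand of $nT_nf$ depends only on $b$ modulo $d$, so we may replace $b$ by $Mb$. Since $g^d=g$, we get
\[ \phi_n(\tau)=\sum_{ad=n}\ \sum_{0\le b<d}\phi^{(a)}\left(\frac{a\tau+b}{d}\right)=\sum_{k\in\Z}\ \sum_{a|(n,k)}\frac na\, c_a\!\left(\frac{nk}{a^2}\right)q^k . \]
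In case (1), $\phi^{(a)}=\phi$ for all $a|n$. For (2), the last expression shows that when $p\nmid mk$, the coefficient of $q^k$ in $\phi_{pm}$ is $p$ times the coefficient of $q^{pk}$ in $\phi_m$. This is \eqref{eq:system}.
\end{proof}

\section{Modular equations}

In this section $\phi\in\C((q))$ is nonconstant, and $F$ is the algebraic closure of $\C(\phi)$ in $\PP$. It is stable under $\tau\mapsto\tau+1$. For $\beta\in B$, the conditions $\phi\circ\beta\in F$ and $F\circ\beta=F$ are equivalent, and we regard them as a weak form of modular equation. The first lemma is Bol's bound \cite{B32}, stated for fields.

\begin{lem}\label{lem:bol}
Let $F_1,\dots,F_d \subset \PP$ be distinct algebraically closed fields of transcendence degree one over $\C$. The space of all $(\psi_i)\in\bigoplus_i F_i/\C$ with $\sum_i\psi_i\in\C$ has dimension at most $(d-1)(d-2)/2$.
\end{lem}
\begin{proof}
Take a finite dimensional space of such relations, and choose $x_i\in F_i\setminus\C$. All the series involved lie in the function field of one complex variety. The $x_i$ are pairwise algebraically independent. Hence at a general point the covectors $dx_i$ are pairwise independent, and after subtracting constants, each $x_i$ vanishes there and each $\psi_i$ is a power series in $x_i$ without constant term. Filter the relations by the least order of vanishing $k\ge1$ of their components. The $k$th graded piece embeds in the space of linear relations among the symmetric powers $(dx_i)^k$. Any $k+1$ or fewer of these powers are independent, as we see by restricting to a general plane and using the Vandermonde determinant. So the total dimension is at most $\sum_{k\ge1}\max(d-k-1,0)$.
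\end{proof}

\begin{prop}\label{prop:web}
Let $p$ be prime, and let $V\subset F\cap\C((q))$ be a vector space with $T_pV\subset F$. If the dimension of $V$ modulo constants exceeds $p(p+1)/2$, then $\phi(p^2\tau)\in F$.
\end{prop}
\begin{proof}
Each $\psi\in V$ gives a relation
\[ \psi(p\tau)+\sum_{0\le b<p}\psi\left(\frac{\tau+b}{p}\right)-pT_p\psi=0 \]
among elements of the fields $F\circ(p\tau)$, $F\circ(\frac{\tau+b}{p})$ and $F$. Collect the terms belonging to equal fields. If $F\circ(p\tau)$ differed from the other $p+1$ fields, then its component would be $\psi(p\tau)$. Then $V$ modulo constants would embed in the space of Lemma \ref{lem:bol} with $d\le p+2$, which is too small. So $F\circ(p\tau)$ equals $F$ or some $F\circ(\frac{\tau+b}{p})$. In the second case, translation by $-b$ gives $F\circ(p\tau)=F\circ(\tau/p)$. In both cases $F\circ(p^2\tau)=F$.
\end{proof}

\begin{prop}\label{prop:websystem}
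Suppose that $\phi$ is the first member of a polynomial system on $\Sigma$. Then either $\phi(p\tau)\in F$ for all but finitely many $p\in\Sigma$, or $\phi=c_-q^{-k}+c_0+c_+q^k$ for some $k \ge 1$.
\end{prop}
\begin{proof}
Let $\Sigma'$ be the set of odd $p\in\Sigma$ with $\phi(p\tau)\notin F$ and $\phi\notin\C((q^p))$. If the first alternative fails, then $\Sigma'$ is infinite, and we assume this. Let $V_n$ be the span of the $\phi_{n'}$ with $n|n'$.

Fix $p\in\Sigma'$. The terms on the left of \eqref{eq:difference} lie in fields $F\circ(\tau+i/p)$, and those on the right lie in fields $F\circ(\tau/p+i'/p^2)$. No field occurs on both sides. Otherwise the stabilizer of $F$ in $B$ would contain a map $p\tau+s$ with $s\in\Z[1/p]$. Since it contains $\tau+1$, it would then contain all translations by $\Z[1/p]$, and hence $p\tau$. So by Lemma \ref{lem:bol}, the left sides of \eqref{eq:difference} span a finite dimensional space as $m$ varies. In other words, $V_p\cap\C((q^p))$ has finite codimension in $V_p$.

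Let $n$ be a prime of $\Sigma'$ or a product of two distinct ones. It follows that $V_n\cap\C((q^n))$ has finite codimension in $V_n$, so it contains polynomials in $\phi$ of degree $nr$ for almost all $r\in\Sigma$. By the polynomial form of L\"uroth's theorem, $\C[\phi]\cap\C((q^n))=\C[P_n(\phi)]$ for a polynomial $P_n$, whose degree must divide $n$. For $p\in\Sigma'$ the degree of $P_p$ is not $1$, so it is $p$. For distinct $p,\ell\in\Sigma'$, the polynomial $P_{p\ell}$ is a polynomial in each of $P_p$ and $P_\ell$, so its degree is $p\ell$.

Ritt's second theorem \cite{R22} describes the pairs of decompositions of a polynomial in which two coprime degrees are interchanged. It implies that one of the inner factors $P_p,P_\ell$ is a power or a Chebyshev polynomial, up to composition on both sides with linear polynomials. Thus for all $p\in\Sigma'$ but at most one, we can normalize $P_p$ so that
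\[ P_p(c_0+y+a/y)=y^p+(a/y)^p \]
identically in $y$, for some $c_0,a\in\C$ depending on $p$. Solve $\phi=c_0+y+a/y$ with $y\in\PP$. The roots of $P_p(x)=P_p(\phi)$ are the series $c_0+\zeta y+a/(\zeta y)$ with $\zeta^p=1$, and $\phi(\tau+1/p)$ is one of them. So $y(\tau+1/p)$ is $\zeta y$ or $a/(\zeta y)$, and in both cases $y(\tau+2/p)=\xi y$ for a constant $\xi$. Every nonzero exponent $k$ occurring in $\phi$ therefore satisfies $e(2k/p)=\xi^{\pm1}$. Any two such exponents are thus congruent up to sign modulo infinitely many primes, so they are equal up to sign.
\end{proof}

\section{Commuting correspondences}

The goal of this section is Proposition \ref{prop:two}, which identifies $F$ when there are two independent modular equations. Until then, $F$ is any algebraically closed field of transcendence degree one over $\C$, with an action $a\mapsto\sigma_a$ of $A=\Z^2$ by $\C$-automorphisms. We assume that
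\begin{equation}\label{eq:nodiff}
\text{no $\sigma_a$ with $a\neq0$ fixes a nonzero differential of $F/\C$.}
\end{equation}

By a function field we mean a finitely generated extension of $\C$ of transcendence degree one. The group $\Aut(F/\C)$ is totally disconnected and locally compact, and its compact open subgroups are the groups $\Gal(F/K)$ for function fields $K\subset F$ (see \cite[\S6.3]{S71}). Given $K$, put
\[ K_a=\sigma_aK,\quad U_a=\Gal(F/K_a),\quad U=U_0,\quad U_a^\pm=\bigcap_{n\ge0}U_{\pm na},\quad d(a)=[U:U\cap U_a]=[KK_a:K]. \]
Willis \cite{W04} proved that a finitely generated abelian group of automorphisms of a totally disconnected locally compact group has a common tidy subgroup, and he computed the indices $d(a)$ for such a subgroup (Theorems 6.12 and 6.14 there; see also the summary in \cite[\S\S3--4]{PRW17}). In our notation, $K$ can be chosen so that:
\begin{enumerate}
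\item[(W1)] $U=U_a^+U_a^-$ for all $a\in A$.
\item[(W2)] $d(a)=\prod_i t_i^{\max(\rho_i(a),0)}$ for finitely many integers $t_i>1$ and homomorphisms $\rho_i:A\to\Z$.
\end{enumerate}
We fix such a $K$. By (W2), $\delta(a)=\log(d(a)/d(-a))$ is linear in $a$.

Let $X$ and $X_a$ be the compact Riemann surfaces of $K$ and $KK_a$, and let $\pi_1,\pi_2:X_a\to X$ be induced by the inclusion and by $\sigma_a$. For a place $v$ of $F/\C$, let $x_a(v)\in X$ be the point below $\sigma_a^{-1}v$. Thus $\pi_1$ and $\pi_2$ send the point of $X_a$ below $v$ to $x_0(v)$ and $x_a(v)$.

Let $W$ be the set of primitive vectors of $A$ in a large square centered at $0$, in their cyclic order. Consecutive vectors $w,w'$ satisfy $\det(w,w')=1$, and by (W2) we may assume that $\log d$ is linear on the cone that they span. Call $Q\subset X$ complete for $w$ if $\pi_1^{-1}Q=\pi_2^{-1}Q$ in $X_w$, or equivalently, if the set of places above $Q$ is stable under $\sigma_w$. Let $S_\infty$ be the union of all finite sets that are complete for some $w\in W$. The finiteness in the next lemma is also a consequence of \cite{B23}.

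\begin{lem}\label{lem:complete}
The set $S_\infty$ is finite, and the set of places above it is stable under $A$.
\end{lem}
\begin{proof}
Fix $w\in W$. Every finite complete set is a union of minimal nonempty ones, and these are pairwise disjoint. If there were infinitely many, then two of them, $Q$ and $Q'$, would avoid the branch points of $\pi_1$ and $\pi_2$. Let $\omega$ be the differential of the third kind on $X$ with purely imaginary periods, residue $|Q'|$ at each point of $Q$, residue $-|Q|$ at each point of $Q'$, and no other poles. Then $\pi_1^*\omega-\pi_2^*\omega$ is holomorphic with purely imaginary periods, so it is zero. This contradicts \eqref{eq:nodiff}.

Now let $Q$ be finite and complete for $w$, let $a \in A$, and let $\mathcal Y$ be the image under $\sigma_a$ of the set of places above $Q$. Then $\mathcal Y$ lies above a finite subset of $X$, and is stable under $U_a$ and $\sigma_w$. Let $H=\bigcap_{n\in\Z}U_{nw}$. The set $H\mathcal Y$ is a finite union of translates of $\mathcal Y$, so its stabilizer is open. The stabilizer contains $H$, so by compactness it contains $\bigcap_{|n|\le n_0}U_{nw}$ for some $n_0$. It also contains $\sigma_w$, hence $U_w^+$ and $U_w^-$, and hence $U$ by (W1). So $H\mathcal Y$ is the set of all places above a finite set that is complete for $w$.
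\end{proof}

For $\gamma\in U$, let $\Omega(\gamma)=\{a\in A : \gamma\in U_a\}$, and let $P(\gamma)\subset\R^2$ be its closed convex hull. Both contain $0$.

\begin{lem}\label{lem:polygon}
If $\Omega(\gamma)\neq A$, then $P(\gamma)\neq\R^2$ is a convex polygon, possibly unbounded or degenerate, whose sides are parallel to elements of $W$. Each side is the convex hull of its lattice points, the vertices are lattice points, and all lattice points on the boundary belong to $\Omega(\gamma)$.
\end{lem}
\begin{proof}
Write $\Omega=\Omega(\gamma)$ and $P=P(\gamma)$. We have $d(a+b)\le[KK_aK_{a+b}:K]\le d(a)d(b)$, so $K_a\subset KK_{a+b}$ whenever $d(a+b)=d(a)d(b)$. Hence for consecutive $w,w'\in W$ and $m,n\ge0$,
\begin{equation}\label{eq:box}
a,\ a+mw+nw'\in\Omega\quad\Longrightarrow\quad a+iw+kw'\in\Omega\ \text{ for } 0\le i\le m,\ 0\le k\le n.
\end{equation}
Put $L_w=\det(w,\cdot)$ and $c_w=\sup_\Omega L_w\in\Z\cup\{\infty\}$. Given $a,a'\in\Omega$, there is $a''\in\Omega$ with $L_w(a'')\ge L_w(a)$ and $L_{w'}(a'')\ge L_{w'}(a')$. Indeed, if neither $a$ nor $a'$ will do, then $a=a'+mw+nw'$ with $m,n>0$, and we take $a''=a'+nw'$.

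It follows that $\sup_\Omega(sL_w+tL_{w'})=sc_w+tc_{w'}$ for $s,t>0$, so $P$ is cut out by the inequalities $L_w\le c_w$. It also follows that when $c_w$ is finite, the points of $\Omega$ on the line $L_w=c_w$ extend as far in each direction as the inequalities for the two neighbors of $w$ permit. By \eqref{eq:box}, the lattice points between them lie in $\Omega$.

It remains to exclude $P=\R^2$. By \eqref{eq:box}, all segments with ends in $\Omega$ stay within a fixed distance of $\Omega$, and hence so do all triangles with vertices in $\Omega$. If $P=\R^2$, then $\Omega$ therefore meets every open cone. Given $a \in A$, apply \eqref{eq:box} to points of $\Omega$ in the two cones $a\pm(\R_{>0}w+\R_{>0}w')$. This gives $a\in\Omega$, so $\Omega=A$.
\end{proof}

We now count inertia elements. For a function field $L\subset F$, let $Z_L$ be the set of pairs $(v,\gamma)$, where $v$ is a place of $F$ and $\gamma\in\Gal(F/L)$ fixes $v$. Above each point of the curve of $L$, we obtain a probability measure by choosing $v$ with the $\Gal(F/L)$-invariant distribution, and then choosing $\gamma$ with Haar measure on the stabilizer of $v$. Let $\nu_L$ be the sum of these measures over all points. If $L\subset L'$, a point of the curve of $L'$ with ramification index $k$ lies below $v$ with probability $k/[L':L]$, and $\gamma$ then fixes $L'$ with probability $1/k$. Thus $\nu_L$ restricts to $[L':L]^{-1}\nu_{L'}$ on $Z_{L'}$.

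Write $Z=Z_K$ and $\nu=\nu_K$. For $z=(v,\gamma)$, write $\Omega(z)=\Omega(\gamma)$, $P(z) = P(\gamma)$, and $\sigma_az=(\sigma_av,\sigma_a\gamma\sigma_a^{-1})$. Since $\sigma_a^{-1}$ carries $\nu_{KK_a}$ to $\nu_{K_{-a}K}$, every measurable $Y\subset Z$ satisfies
\begin{equation}\label{eq:transport}
\nu\{z \in Z: a\in\Omega(z),\ \sigma_a^{-1}z\in Y\}=\exp(-\delta(a))\,\nu\{z\in Y: -a\in\Omega(z)\}\le \exp(-\delta(a))\,\nu(Y).
\end{equation}
Let $S$ be the finite set of points outside $S_\infty$ over which $\pi_1:X_w\to X$ ramifies for some $w\in W$. For $Q\subset S$, let $Y_Q(w,n)$ be the set of $z = (v,\gamma)\in Z$ such that $kw\in\Omega(z)$ and $x_{kw}(v)\in Q$ for $0\le k\le n$.

\begin{lem}\label{lem:decay}
There are $C,c>0$ such that $\nu(Y_S(w,n))\le C\exp(-cn)$ for all $n\ge0$ and all $w\in W$ with $\delta(w)\ge0$.
\end{lem}
\begin{proof}
By \eqref{eq:transport} the measure is at most $|S|\exp(-n\delta(w))$, so we may assume that $\delta(w)=0$. Make $X$ a directed graph with an edge from $\pi_1(y)$ to $\pi_2(y)$ for each $y\in X_w$. A path with $n+1$ vertices in $S$ has at least $(n+1)/|S|$ consecutive vertices in one strongly connected component $Q$ of the graph induced on $S$. We sum over the position of this stretch, using \eqref{eq:transport}, and see that it suffices to prove exponential decay of $\nu(Y_Q(w,n))$.

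Since $Q$ is not complete, some edge leaves or enters it. Replacing $w$ by $-w$ reverses the edges, and by \eqref{eq:transport} it does not change $\nu(Y_Q(w,n))$. So we may assume that an edge leaves $Q$. By (W2), the field $L_k=KK_w\cdots K_{kw}$ has degree $d(w)^k$ over $K$, so $L_k$ and $K_{kw}K_{(k+1)w}$ are linearly disjoint over $K_{kw}$. Given the restriction of $v$ to $L_k$, each edge starting at $x_{kw}(v)$ is therefore followed with probability at least $1/d(w)$. Whatever its past, the path thus leaves $Q$ within the next $|Q|$ steps with probability at least $d(w)^{-|Q|}$.
\end{proof}

\begin{prop}\label{prop:orbifold}
There is a function $m:X\to\Z_{>0}\cup\{\infty\}$, equal to $1$ outside a finite set, such that for all $a\in A$ and $y\in X_a$,
\[ \frac{m(\pi_1y)}{e_1(y)}=\frac{m(\pi_2y)}{e_2(y)}\in\Z_{>0}\cup\{\infty\}, \]
where $e_i(y)$ is the ramification index of $\pi_i$ at $y$.
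\end{prop}
\begin{proof}
Let $Z'$ be the set of $z = (v,\gamma) \in Z$ with $x_0(v)\notin S_\infty$ and $\Omega(z)\neq A$. If $z \in Z'$ and $a$ is a lattice point on the boundary of $P(z)$, then $a\in\Omega(z)$ and $a+w\notin\Omega(z)$ for some $w\in W$. So $\pi_1: X_w\to X$ ramifies over $x_a(v)$, and $x_a(v)\in S$ by Lemma \ref{lem:complete}. Hence if the segment from $a$ to $a+nw$ lies in the boundary, then $\sigma_a^{-1}z\in Y_S(w,n)$. For $\delta(w)\ge0$, we conclude from \eqref{eq:transport} and Lemma \ref{lem:decay} that
\begin{equation}\label{eq:side}
\nu\{z\in Z': [a,a+nw]\subset\partial P(z)\}\le C\exp(-\delta(a)-cn).
\end{equation}
In particular, for almost all $z\in Z'$, the boundary contains no ray in a direction $w$ with $\delta(w)\ge0$. For these $z$, the polygon $P(z)$ contains no line, and its recession cone lies in the cone $\Lambda$ spanned by the $w\in W$ with $\delta(w)<0$. If $\delta=0$, then $\Lambda=\{0\}$.

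We claim that $\nu(Z')$ is finite. For $z$ as above, let $P_0$ be the part of $P(z)$ on which $\delta$ is maximal; this is all of $P(z)$ if $\delta = 0$. It is bounded, and the sides leaving it have directions in $\Lambda$, so $0\in P(z)\subset P_0+\Lambda$. Let $[a,a+nw]$ be a side of $P_0$ with $n$ maximal, so that $\delta(w)=0$. If $P_0$ is a point $a$, take $n=0$ and any $w$ with $\delta(w)\ge0$. The diameter of $P_0$ is $O(n)$, and $|\lambda|=O(|\delta(\lambda)|)$ for $\lambda\in\Lambda$. Therefore $\delta(a)\ge0$ and $|a|\le C'(\delta(a)+n)$, with $C'$ independent of $z$. The right side of \eqref{eq:side} is summable over the triples $(a,w,n)$ satisfying these conditions, and the claim follows.

Let $I_v$ be the stabilizer of $v$ in $U$, let $U^0=\bigcap_{a \in A} U_a$, and let $m(v)=[I_v:I_v\cap U^0] \in \Z_{>0} \cup \{\infty\}$. Choose $b\in A$ outside $\Lambda\cup-\Lambda$. If $\gamma\in U_b^\pm$, then $\pm b$ lies in the recession cone of $P(\gamma)$, and this happens only on a null subset of $Z'$. So for $x\notin S_\infty$ and almost every $v$ above $x$, the subgroups $I_v\cap U^0$, $I_v\cap U_b^+$ and $I_v\cap U_b^-$ of $I_v$ have the same Haar measure $1/m(v)$. The measure of $I_v\cap U_b^\pm$ is a $U_b^\pm$-invariant function of $v$. By (W1), each element of $U$ therefore preserves the function $m(v)$ almost everywhere. Since $U$ is transitive on the places above $x$, this function is almost everywhere equal to a constant $m(x)$. Now
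\[ \sum_{x\notin S_\infty}\left(1-\frac1{m(x)}\right)=\nu(Z')<\infty, \]
so $m(x)=1$ with finitely many exceptions. We set $m=\infty$ on $S_\infty$.

Finally, let $y\in X_a$. By Lemma \ref{lem:complete}, either both or neither of its images lie in $S_\infty$, and we may assume that neither does. Almost every $v$ above $y$ satisfies $m(v)=m(\pi_1y)$ and $m(\sigma_a^{-1}v)=m(\pi_2y)$. For such a $v$, both ratios equal $[I_v\cap U_a:I_v\cap U^0]$.
\end{proof}

\begin{prop}\label{prop:two}
Let $\phi\in\C((q))$ be nonconstant, and let $r,r'\ge2$ be multiplicatively independent integers. If $\phi(r\tau)$ and $\phi(r'\tau)$ are algebraic over $\C(\phi)$, then $\phi$ is algebraic over $\C(q)$ or over $\C(j)$.
\end{prop}
\begin{proof}
The two dilations define an action of $\Z^2$ on the algebraic closure $F$ of $\C(\phi)$ in $\PP$. A differential $\psi\,dq/q$ fixed by a dilation of slope $t\neq1$ satisfies $t\psi(t\tau)=\psi(\tau)$, and the leading term shows that $\psi=0$. So \eqref{eq:nodiff} holds, and Proposition \ref{prop:orbifold} applies. Let $\sigma_a$ be dilation by $r$, and let $y\in X_a$ lie below the $q$-adic place. Then $\pi_1y$ and $\pi_2y$ are the same point $x$, and $e_2(y)=re_1(y)$. Hence $m(x)=\infty$.

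Regard $X$ as an orbifold with multiplicities $m$, deleting the points where $m=\infty$. It is not compact, so it is the quotient of $\D=\C$ or $\D=\HH$ by a discrete group $\Gamma$. By Proposition \ref{prop:orbifold}, $X_a$ has an orbifold structure for which $\pi_1$ and $\pi_2$ are both coverings. If $\theta$ is its universal covering map, then $\pi_2\theta=\pi_1\theta\alpha$ for an automorphism $\alpha$ of $\D$ that commensurates $\Gamma$. If $\Gamma$ were finite, then $\D=\C$, and a comparison of local degrees at infinity would give $e_1(y)=e_2(y)$. So $\Gamma$ is infinite.

We can therefore choose the coordinate $z$ on $\D$ so that a half-plane $\operatorname{Im}z>c$ covers punctured neighborhoods of $y$ and $x$, with $u=e(z)$ a local parameter at $x$. After changing $\alpha$ by an element of $\Gamma$, we have $\alpha(z+e_1(y))=\alpha(z)+e_2(y)$. So $\alpha(z)=rz+s$, and we translate $z$ to make $s=0$. The parameter $u$ lies in the completion of $K$ inside $\PP$, where it satisfies $u(r\tau)=u(\tau)^r$. Comparing the two lowest terms shows that $u=\zeta q^\lambda$, with $\lambda \in \Q_{>0}$ and $\zeta^{r-1}=1$.

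If $\D=\C$, then $\Gamma$ is infinite cyclic or infinite dihedral, so $u$ is algebraic over $K$, and $q\in F$. If $\D=\HH$, then $\Gamma$ is a lattice with a cusp. Its commensurator contains $z+1$ and $rz$, so it is not discrete. By Margulis's commensurator theorem \cite[Chapter IX]{M91}, $\Gamma$ is arithmetic. So some real affine map $c_1z+c_2$ conjugates it to a group commensurable with $PSL_2(\Z)$. The conjugates of $z+1$ and $rz$ then lie in $PGL_2(\Q)$, which forces $c_1,c_2\in\Q$. Thus $j(z)$ is algebraic over $K$. As an element of $\PP$ it equals $j\circ\beta$ for some $\beta\in B$, and so $j\in F$.
\end{proof}

\section{Finite level}

We now treat two cases together. In the rational case, $\D=\C$ and $\M=\bigcup_n\C(q^{1/n})$. In the modular case, $\D=\HH$ and $\M$ is the union of the function fields of the curves $X(N)$. In both cases $F$ is the algebraic closure of $\M$ in $\PP$. The group $B$ preserves $\M$ and $F$, and each element of $F$ converges when $\operatorname{Im}\tau$ is large.

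We use the unbounded denominators theorem of Calegari, Dimitrov and Tang \cite[Theorem 1.0.1]{CDT25}, in the form for number fields given there. It says that a modular function for a finite index subgroup of $SL_2(\Z)$ is invariant under some $\Gamma(N)$ if it is holomorphic on $\HH$ and its coefficients lie in a number field and have bounded denominators.

\begin{lem}\label{lem:level}
Let $E\subset F$ be a finite Galois extension of $\M$. Suppose that the stabilizer of $E$ in $B$ contains either
\begin{enumerate}
\item an element of slope different from $1$, or
\item for infinitely many primes $p$, a translation by a number that is not $p$-integral.
\end{enumerate}
Then $E=\M$.
\end{lem}
\begin{proof}
Write $E=\M(\psi)$. Consider the points of $\D$ at which the minimal polynomial of $\psi$ over $\M$ fails to split over the field of meromorphic germs. They form a closed discrete set that depends only on $E$, and so is preserved by the stabilizer of $E$. The stabilizer contains a nonzero integer translation, namely a period of $\psi$. Under either hypothesis it therefore contains arbitrarily small translations, and the set is empty. Since $\D$ is simply connected, $\psi$ is meromorphic on $\D$. In the rational case, $\psi$ is then a single-valued algebraic function of some $q^{1/n}$, so it lies in $\M$.

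In the modular case, $SL_2(\Z)$ permutes the roots of the minimal polynomial of $\psi$ over $\C(j)$, so $\psi$ is a modular function for a subgroup of finite index. We next reduce (2) to (1). Since $E/\M$ is Galois, the stabilizer of $E$ in $SL_2(\Q)$ contains some $\Gamma(N)$, so it is closed in the congruence topology. Choose $p\nmid N$ as in (2). The closure of the stabilizer in the finite adelic group contains $SL_2(\Z_p)$ and a different conjugate of it, and these generate $SL_2(\Q_p)$. Hence the stabilizer contains $\operatorname{diag}(p^k,p^{-k})$ whenever $p^k\equiv1$ modulo $N$.

So we may assume that $E\circ\beta=E$, where $\beta$ has slope $r>1$. The extension $\C(j,\psi)/\C(j)$ is branched over at most $0,1728,\infty$, so it is defined over $\overline\Q$, and we may choose the generator $\psi$ to be integral over $\overline\Q[j]$. Apply Eisenstein's theorem to $\psi$ as an algebraic series in a root of $1/j$. It shows that the $q$-expansion of $\psi$ has coefficients in a number field, is integral at almost all finite places, and converges near $q=0$ at every finite place. It remains to show that the coefficients are bounded at each finite place.

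Since $\psi\in\M[\psi\circ\beta]$, we have $c\psi=\sum_ic_i\cdot(\psi\circ\beta)^i$, where $c\neq0$ and the $c_i$ are elements of $\M$ that are holomorphic on $\HH$. Such functions are $\C$-linear combinations of ones whose coefficients are algebraic with bounded denominators \cite[Theorem 3.52]{S71}. After applying a suitable $\overline\Q$-linear map $\C\to\overline\Q$ to all coefficients, we may assume that $c$ and the $c_i$ are of this kind.

Fix a finite place, and suppose that $\psi$ converges there for $0<|q|<R<1$. Then $\psi\circ\beta$ converges for $0<|q|<R^{1/r}$, so $\psi$ extends meromorphically to this larger disc, as a function of a root of $q$. Since it is integral over $\overline\Q[j]$, it has no poles with $q\neq0$, and so its expansion converges there. By iteration, $\psi$ converges for $0<|q|<1$. The supremum of $|j|$ on the circle $|q|=R$ stays bounded as $R\to1$. By integrality the same is true of $|\psi|$, so the coefficients of $\psi$ are bounded. The unbounded denominators theorem now gives $\psi\in\M$.
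\end{proof}

\begin{prop}\label{prop:level}
\begin{enumerate}
\item Let $V\subset F\cap\C((q))$ be a vector space that is stable under one operator $T_p$ and is contained in a function field. Then $V\subset\M$.
\item If $\phi\in F$ is the first member of a polynomial system, then $\phi\in\M$.
\end{enumerate}
\end{prop}
\begin{proof}
Decompose $F=\bigoplus_\rho F_\rho$ into isotypic components, where $\rho$ runs over the irreducible continuous complex representations of $\Gal(F/\M)$. The trivial component is $\M$. The group $B$ normalizes $\Gal(F/\M)$, so it acts on these representations, with $F_\rho\circ\beta=F_{\rho\beta}$. Apply Lemma \ref{lem:level} to the fixed field of $\ker\rho$. It shows that the stabilizer of a nontrivial $\rho$ satisfies neither (1) nor (2) of that lemma. Also, only finitely many $\rho$ occur in the elements of a given function field in $F$, since it lies in a finite Galois extension of $\M$.

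For (1), let $\mathcal R$ be the finite set of nontrivial $\rho$ that occur in elements of $V$. The identity
\[ \psi(\tau)=(pT_p\psi)\left(\frac\tau p\right)-\sum_{0\le b<p}\psi\left(\frac{\tau}{p^2}+\frac bp\right) \]
shows that each $\rho\in\mathcal R$ equals $\rho'\beta$ for some $\rho'\in\mathcal R$ and some $\beta$ of slope less than $1$. If $\mathcal R$ were nonempty, iteration would give an element of $\mathcal R$ fixed by a map of slope less than $1$. So $\mathcal R$ is empty.

For (2), suppose that a nontrivial $\rho$ occurs in $\phi$. Take $m=1$ in \eqref{eq:difference}, and replace $\tau$ by $p\tau$. This expresses $\phi$ as a sum of terms $\pm\phi_p\circ\beta$ with $\beta$ of slope $p$, and terms $\pm\phi\circ\beta$ with $\beta$ a translation by an element of $p^{-2}\Z\setminus\Z$. So $\rho=\rho'\beta_p$, where $\beta_p$ is one of these maps and $\rho'$ occurs in $\C(\phi)$. The same $\rho'$ serves for infinitely many primes, and for any two of them, $\beta_\ell^{-1}\beta_p$ fixes $\rho$. Either one of these elements has slope different from $1$, or they are all translations and condition (2) of Lemma \ref{lem:level} holds. Both are impossible.
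\end{proof}

\section{Global symmetries}

We keep the two cases of section 4. Let $K\subset\M\cap\C((q))$ be a function field, and let $\Gamma_K\subset\Aut(\D)$ be the discrete group of automorphisms fixing every element of $K$. In the modular case, let $X'=X(N)$ with $K\subset\C(X')$; then $\Gamma_K$ is the image of a congruence group. In the rational case, let $X'$ be the projective $q$-line, with cusps $0$ and $\infty$, and put $N=1$. Each cusp of $X'$ has a standard parameter $u=e(\gamma(\tau)/N)$, where $\gamma\in SL_2(\Z)$ or $\gamma(\tau)=\pm\tau$ according to the case.

We use two results about irreducible complex curves in a product that dominate both factors. Such a curve in $\C^\times\times\C^\times$ is a translate of a subtorus if it has infinitely many points in a subgroup of finite rank \cite{L75}. Such a curve in $X(1)\times X(1)$ is defined by a classical modular polynomial if it has infinitely many points whose coordinates lie in a fixed finite union of isogeny classes. The second result is in \cite{HP12} for algebraic points, and in \cite{P14} and \cite{O15} over $\C$.

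\begin{lem}\label{lem:global}
Suppose that $K$ contains an infinite linearly independent set $V$ with the following properties.
\begin{enumerate}
\item The poles in $\D$ of the elements of $V$ have bounded order. They lie in finitely many orbits of $B$ in the rational case, and of $GL_2^+(\Q)$ in the modular case.
\item There is $\epsilon>0$ such that if $\psi\in V$ has a pole of order $n$ at a cusp, then $\psi=cu^{-n}(1+O(u^{\epsilon n}))$ in the standard parameter.
\end{enumerate}
Then $K$ is the field of all $\Gamma_K$-invariant elements of $\M$.
\end{lem}
\begin{proof}
Let $Y$ be an irreducible component of the curve in $X'\times X'$ on which $\psi(x)=\psi(y)$ for all $\psi\in K$. It dominates both factors. We claim that $Y$ contains an open piece of the image of the graph of an automorphism of $\D$. That automorphism then lies in $\Gamma_K$. The claim implies the lemma, because a $\Gamma_K$-invariant element of $\M$ lies in $\C(X')$ and satisfies $\psi(x)=\psi(y)$ on every $Y$, and so descends to the curve of $K$.

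Suppose first that the set $\Pi\subset X'$ of poles of elements of $V$ is infinite. If $(x,y)\in Y$ and $x\in\Pi$, then $y\in\Pi$, so $Y\cap\Pi^2$ is infinite. The claim follows from (1) and the two results just quoted.

If $\Pi$ is finite, then since $V$ spans an infinite dimensional space, the orders of the poles at some point $x$ are unbounded. Choose $(x,y)\in Y$. The orders at $y$ are proportional to those at $x$, so both points are cusps by (1). Let $u_1$ and $u_2$ be their standard parameters, attached to $\gamma_1$ and $\gamma_2$. Suppose that a branch of $Y$ at $(x,y)$ has the form $u_2=c_1u_1^\lambda(1+c_2u_1^s+\cdots)$, with $s>0$ and $c_2\neq0$. Then $u_2^{-n}=c_1^{-n}u_1^{-\lambda n}(1-nc_2u_1^s+\cdots)$, and this contradicts (2) for an element of $V$ whose pole at $y$ has large order $n$. So $u_2=c_1u_1^\lambda$ on the branch. Hence there is $\kappa\in\C$ such that $\psi(\gamma_1^{-1}\tau)=\psi(\gamma_2^{-1}(\lambda\tau+\kappa))$ for all $\psi\in K$. In the modular case $\kappa$ is real, because the real axis is the natural boundary of every nonconstant modular function. This proves the claim.
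\end{proof}

\begin{lem}\label{lem:gaps}
Fix $\phi\in K$. Conditions (1) and (2) hold if each element of $V$ has the form $c+\sum_i\phi\circ\alpha_i$, where the $\alpha_i$ are integer matrices whose determinants are powers of one prime $p$. The prime may depend on the element. In the rational case we require the $\alpha_i$ to lie in $B$.
\end{lem}
\begin{proof}
Condition (1) is clear. Let $n_0 \ge 1$ bound the orders of the poles of $\phi$ at the cusps. In the modular case, for $\gamma\in SL_2(\Z)$ we can write $\alpha_i\gamma^{-1}=\gamma'\beta$, with $\gamma'\in SL_2(\Z)$ and with $\beta\in B$ of slope in $p^\Z$. So in both cases, the negative exponents at any cusp have the form $-p^kn$ with $k\in\Z$ and $1\le n\le n_0$. The ratio of two distinct such numbers, taken in one of the two orders, is a fraction with denominator at most $n_0$. The larger absolute value is therefore at least $1+1/n_0$ times the smaller, and we may take $\epsilon=1/(n_0+1)$.
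\end{proof}

In the rational case, the translations in $\Gamma_K$ form a group $\frac1k\Z$, since a nonconstant rational function has only finitely many multiplicative periods. Any other element normalizes this group, so it has the form $\tau\mapsto\kappa-\tau$. The conclusion of Lemma \ref{lem:global} therefore reads
\begin{equation}\label{eq:trig}
K=\C(q^{-k}+\zeta q^k),\qquad \text{where $\zeta=0$ or $\zeta=e(-k\kappa)$.}
\end{equation}

\begin{thm}\label{thm:main}
Let $g$ and $h$ be commuting elements of finite order, and let $p\neq\ell$ be primes congruent to $1$ modulo $\lcm(|g|,|h|)$. Let $f$ be a formal function for $(g,h)$, and abbreviate $f(g,h,\tau)$ to $f$. Suppose that the series $T_nf(g,h,\tau)$, for $n=p^i\ell^k$ with $i,k\ge0$, span an infinite dimensional space. Let $K$ be the field that they generate over $\C$.
\begin{enumerate}
\item $K$ is algebraic over $\C(f)$ if and only if $f$ is algebraic over $\C(q)$ or over $\C(j)$.
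\item If $K$ is finite over $\C(f)$, then either $K=\C(X_\Gamma)$ for a congruence group $\Gamma$, or $K=\C(q^{-\lambda}+\zeta q^\lambda)$ with $\lambda\in\Q_{>0}$ and $\zeta$ zero or a root of unity.
\item If these $T_nf(g,h,\tau)$ are rational functions of $f$, then $f$ is a congruence genus-zero function or a fractional linear transform of such a series $q^{-\lambda}+\zeta q^\lambda$.
\end{enumerate}
\end{thm}
\begin{proof}
The conclusions are unaffected by a rational rescaling of $\tau$. By Lemma \ref{lem:reduce}, we may therefore replace $f$ by $\phi\in\C((q))$ and use the ordinary Hecke operators. The span $V$ of the $T_n\phi$ is stable under $T_p$ and $T_\ell$.

If $K$ is algebraic over $\C(\phi)$, then by Proposition \ref{prop:web}, so are $\phi(p^2\tau)$ and $\phi(\ell^2\tau)$, and Proposition \ref{prop:two} applies. The converse holds because $B$ preserves the algebraic closures of $\C(q)$ and $\C(j)$. This proves (1).

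Suppose that $K$ is finite over $\C(\phi)$. By (1) and Proposition \ref{prop:level}, we have $K\subset\M$ in one of the two cases. If $\phi$ were killed by nonzero polynomials in each of $T_p$ and $T_\ell$, then $V$ would be finite dimensional. So we may assume that the $T_{p^i}\phi$ are linearly independent. Lemmas \ref{lem:global} and \ref{lem:gaps} apply to them. This proves (2), once we show that the number $\kappa$ in \eqref{eq:trig} is rational.

So let $K \subset \C(q)$ be fixed by $\tau\mapsto\kappa-\tau$. If $\phi$ has a pole at $q=0$ with leading term $cq^{-n}$, then its leading term at $q=\infty$ is $ce(-n\kappa)q^n$. The leading terms of $pT_p\phi$ are $cq^{-pn}$ and $ce(-n\kappa)q^{pn}$. So $e(-pn\kappa)=e(-n\kappa)$, and $\kappa\in\Q$.

Otherwise $\phi$ has no pole at $q=0$ or $q=\infty$, so it has one at some $\tau \in \C$. Suppose that $\kappa\notin\Q$, and choose a $\Q$-linear map $\mu:\C\to\Q$ with $\mu(1)=0$ and $\mu(\kappa)=1$. The values of $\mu$ at the poles of $\phi$ form a finite set $D$ that is stable under $x\mapsto1-x$. So we can choose a pole $\tau_0$ for which $|\mu(\tau_0)|$ is nonzero and as small as possible. The term $\phi(p^i\tau)$ of $p^iT_{p^i}\phi$ has a pole at $\tau_0/p^i$. The other terms are regular there, since their arguments have smaller nonzero values of $|\mu|$. So $T_{p^i}\phi$ has a pole at $\tau_0/p^i$, and hence at $\kappa-\tau_0/p^i$. Thus $1-\mu(\tau_0)/p^i\in p^\Z D$ for all $i$. This is impossible, because $p^\Z D$ does not accumulate at $1$.

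Part (3) is the case $K=\C(f)$ of (2).
\end{proof}

\begin{thm}\label{thm:monic}
Let $g$ and $h$ be commuting elements of any group, with $g$ of finite order. Let $f$ be a weakly Hecke-monic formal function for $(g,h)$, with $f(g,h,\tau)$ nonconstant. Then $f(g,h,\tau)$ is a holomorphic congruence genus-zero function, or it equals $c_-q^{-\lambda}+c_0+c_+q^\lambda$ for some $\lambda\in\Q_{>0}$. In the second case, if $h$ has finite order, then each of $c_\pm$ is zero or a root of unity.
\end{thm}
\begin{proof}
By Lemma \ref{lem:reduce}, it suffices to treat the first member $\phi$ of a polynomial system on a set $\Sigma$. By Proposition \ref{prop:websystem}, we may assume that $\phi(p\tau)$ is algebraic over $\C(\phi)$ for two primes $p$. By Propositions \ref{prop:two} and \ref{prop:level}, $\phi$ lies in $\M$ in one of the two cases.

Suppose that $\phi$ has a pole at $\tau_0\in\D$. For large $p\in\Sigma$ it is regular at $\tau_0+1/p$, so the left side of \eqref{eq:difference} with $m=1$ has a pole of order at least $p$ at $\tau_0$. But the orders of the poles on the right side are bounded independently of $p$. So $\phi$ is holomorphic on $\D$. We apply Lemma \ref{lem:global} to $K=\C(\phi)$ and the set of $\phi_p$ with $p \in \Sigma$ large. These are linearly independent and satisfy condition (1), so we need only check condition (2).

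In the rational case, $\phi$ is a Laurent polynomial, and $\sum_b\phi(\frac{\tau+b}{p})$ is constant for large $p$. By \eqref{eq:system}, $\phi_p\in\C[q^p,q^{-p}]$. Its poles have order $O(p)$, so condition (2) holds. By \eqref{eq:trig}, $\phi$ is a fractional linear transform of some $q^{-k}+\zeta q^k$. Since it has no poles in $\C^\times$, it has the stated form.

In the modular case, $\phi$ is invariant under $\Gamma(N)$ and $\tau+1$, hence under $\Gamma_1(N)$. Let $p>N$, and let $\langle p\rangle$ be the diamond operator. The classical Hecke transform
\[ (\langle p\rangle\phi)(p\tau)+\sum_{0\le b<p}\phi\left(\frac{\tau+b}{p}\right) \]
is invariant under $\Gamma_1(N)$. By \eqref{eq:system}, its difference from $\phi_p$ is also invariant under $\tau+1/p$. The maps $\tau+1/p$ and $\tau/(N\tau+1)$ generate a nondiscrete group, by Shimizu's lemma, so the difference is constant. Lemma \ref{lem:gaps} now gives condition (2), and $\C(\phi)$ is the function field of a congruence group.

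Finally, suppose that $h$ has finite order and $\phi=c_-q^{-k}+c_0+c_+q^k$. For a prime $p\equiv1$ modulo $\lcm(|g|,|h|)$, the series $pT_p\phi$ is a monic polynomial of degree $p$ in $\phi$. The coefficients of $q^{\pm pk}$ give $c_\pm^p=c_\pm$.
\end{proof}

\noindent\textbf{Remark:} Both proofs use less than is assumed. For the dichotomy in Theorem \ref{thm:monic}, the polynomials of degree $n$ need not be monic, and they are needed only for squarefree products $n$ of primes from one infinite set of primes congruent to $1$ modulo $|g|$. In Theorem \ref{thm:main}, if $f$ has a pole at infinity, then its transforms have poles of distinct orders, so the dimension hypothesis is automatic. By Proposition \ref{prop:web}, algebraicity of $f$ over $\C(q)$ or $\C(j)$ then follows from that of the finitely many $T_{r^i}f$ over $\C(f)$, where $r\in\{p,\ell\}$ and $1 \le i\le r(r+1)/2+1$. For the primes $2$ and $3$ this makes eleven relations.

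\section{Special cases and examples}

Theorem \ref{thm:monic} contains \cite[Theorem 4.6]{C10}, and it also applies to functions that are regular at infinity. In particular, the weakly Hecke-monic characters of the non-Fricke Lie algebras in \cite{C12} are holomorphic congruence genus-zero functions, unless they have the form $c_0+c_+q^\lambda$.

Taking $g=1$ and $h$ of infinite order removes the finite order and integrality hypotheses from \cite[Corollary 5.4]{C10}. That is, a replicable series is either $q^{-1}+cq$ or a Hauptmodul for a group containing some $\Gamma_1(N)$. The setting of \cite{CM96} is a special case of Theorem \ref{thm:main}(3), since a modular equation of order $p$ for a series $\phi=q^{-1}+O(q)$ makes $\C[\phi]$ stable under $T_p$.

The last proposition shows that Theorem \ref{thm:main} is sharp in three respects. We take $g=h=1$.

\begin{prop}
\begin{enumerate}
\item Every field listed in Theorem \ref{thm:main}(2) that lies in $\C((q))$ is stable under $T_p$ for all primes $p\equiv1$ modulo some $N'$.
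\item The dimension hypothesis cannot be omitted.
\item For each prime $p$, there is a series $\phi=q^{-1}+O(q)$, algebraic over neither $\C(q)$ nor $\C(j)$, such that every $p^iT_{p^i}\phi$ is a monic polynomial of degree $p^i$ in $\phi$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) Let $\Gamma \supset \Gamma(N)$ be a congruence group containing $\tau+1$. As a group of transformations, it is generated by finitely many integer matrices $\gamma$ of positive determinant. Let $N'$ be a common multiple of the numbers $N\det\gamma$, and let $p\equiv1$ modulo $N'$. For $\psi\in\C(X_\Gamma)$ we have $pT_p\psi=\sum\psi\circ\alpha$, where $\alpha$ runs over $\left(\begin{smallmatrix}p&0\\0&1\end{smallmatrix}\right)$ and the $\left(\begin{smallmatrix}1&N'b\\0&p\end{smallmatrix}\right)$ with $0\le b<p$. These represent the $p+1$ left $\Gamma(N)$-orbits of integer matrices of determinant $p$ that are congruent to $1$ modulo $N$. The conjugates $\gamma^{-1}\alpha\gamma$ are again such matrices, and they are inequivalent because $\gamma\in GL_2(\Z_p)$. So $(T_p\psi)\circ\gamma=T_p\psi$. For the fields $\C(q^{-k}+\zeta q^k)$, a substitution shows that on rational functions of $q$, the operator $T_p$ commutes with $\tau\mapsto\kappa\pm\tau$ whenever $(p-1)\kappa\in\Z$.

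(2) We have $pT_p\sum c_nq^n=\sum(pc_{np}+c_{n/p})q^n$, where $c_{n/p}=0$ if $p \nmid n$. So we can build a common eigenseries $q+O(q^2)$ of $T_p$ and $T_\ell$, with arbitrary coefficients $c_n$ for $n>1$ prime to $p\ell$. All of its transforms are multiples of it. We can arrange that it diverges, and then it is algebraic over neither $\C(q)$ nor $\C(j)$.

(3) For $c\in\C$, B\"ottcher's equation $\phi(p\tau)=\phi(\tau)^p+c$ has a solution $\phi=q^{-1}-\frac cpq^{p-1}+\cdots$. The series $\phi(\frac{\tau+b}{p})$ are the $p$ roots of $x^p+c=\phi$, so $\C[\phi]$ is stable under $T_p$. The leading terms show that $p^iT_{p^i}\phi$ is monic of degree $p^i$. After part (1) of Theorem \ref{thm:main}, the proof of that theorem used only one prime. So if $\phi$ is algebraic over $\C(q)$ or $\C(j)$, then $\C(\phi)$ is one of the fields listed in part (2) of the theorem. There are countably many of these, and each has at most one generator of the form $q^{-1}+O(q)$. Hence all but countably many values of $c$ give an example.
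\end{proof}

\begin{thebibliography}{PRW17}

\bibitem[B23]{B23} J. Bella\"iche, \emph{On self-correspondences on curves}, Algebra Number Theory 17 (2023); arXiv:2004.09689.

\bibitem[B32]{B32} G. Bol, \emph{On $n$-webs of curves in a plane}, Bull. Amer. Math. Soc. 38 (1932), 855--857.

\bibitem[B92]{B92} R. Borcherds, \emph{Monstrous moonshine and monstrous Lie superalgebras}, Invent. Math. 109 (1992), 405--444.

\bibitem[CDT25]{CDT25} F. Calegari, V. Dimitrov, Y. Tang, \emph{The unbounded denominators conjecture}, J. Amer. Math. Soc. 38 (2025); arXiv:2109.09040.

\bibitem[C10]{C10} S. Carnahan, \emph{Generalized moonshine I: Genus-zero functions}, Algebra Number Theory 4 (2010), 649--679.

\bibitem[C12]{C12} S. Carnahan, \emph{Generalized moonshine II: Borcherds products}, Duke Math. J. 161 (2012), 893--950.

\bibitem[CM96]{CM96} H. Cohn, J. McKay, \emph{Spontaneous generation of modular invariants}, Math. Comp. 65 (1996), 1295--1309.

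\bibitem[CN79]{CN79} J. Conway, S. Norton, \emph{Monstrous moonshine}, Bull. London Math. Soc. 11 (1979), 308--339.

\bibitem[CS26]{CS26} E. Culf, A. Sebbar, \emph{Replication descent and $J$-finality of replicable functions}, arXiv:2609.08243.

\bibitem[C02]{C02} C. Cummins, \emph{Modular equations and discrete, genus-zero subgroups of $SL(2,\R)$ containing $\Gamma(N)$}, Canad. Math. Bull. 45 (2002), 36--45.

\bibitem[CG97]{CG97} C. Cummins, T. Gannon, \emph{Modular equations and the genus zero property of moonshine functions}, Invent. Math. 129 (1997), 413--443.

\bibitem[E90]{E90} A. Eremenko, \emph{On some functional equations connected with iteration of rational functions}, Leningrad Math. J. 1 (1990), 905--919.

\bibitem[G05]{G05} T. Gannon, \emph{The algebraic meaning of genus-zero}, arXiv:math/0512248.

\bibitem[G07]{G07} N. Ganter, \emph{Hecke operators in equivariant elliptic cohomology and generalized moonshine}, arXiv:0706.2898.

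\bibitem[HP12]{HP12} P. Habegger, J. Pila, \emph{Some unlikely intersections beyond Andr\'e--Oort}, Compos. Math. 148 (2012), 1--27.

\bibitem[K94]{K94} D. Kozlov, \emph{On completely replicable functions and extremal poset theory}, Master's thesis, Lund, 1994.

\bibitem[K18]{K18} R. Krishnamoorthy, \emph{Correspondences without a core}, Algebra Number Theory 12 (2018), 1173--1214.

\bibitem[L75]{L75} P. Liardet, \emph{Sur une conjecture de Serge Lang}, Ast\'erisque 24--25 (1975), 187--210.

\bibitem[M91]{M91} G. Margulis, \emph{Discrete subgroups of semisimple Lie groups}, Springer, 1991.

\bibitem[M98]{M98} S. Mochizuki, \emph{Correspondences on hyperbolic curves}, J. Pure Appl. Algebra 131 (1998), 227--244.

\bibitem[N84]{N84} S. Norton, \emph{More on moonshine}, in Computational group theory, Academic Press, 1984, 185--193.

\bibitem[O15]{O15} M. Orr, \emph{Families of abelian varieties with many isogenous fibres}, J. Reine Angew. Math. 705 (2015), 211--231.

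\bibitem[P14]{P14} J. Pila, \emph{Special point problems with elliptic modular surfaces}, Mathematika 60 (2014), 1--31.

\bibitem[PRW17]{PRW17} C. Praeger, J. Ramagge, G. Willis, \emph{A graph-theoretic description of scale-multiplicative semigroups of automorphisms}, arXiv:1710.00439.

\bibitem[R22]{R22} J. F. Ritt, \emph{Prime and composite polynomials}, Trans. Amer. Math. Soc. 23 (1922), 51--66.

\bibitem[R23]{R23} J. F. Ritt, \emph{Permutable rational functions}, Trans. Amer. Math. Soc. 25 (1923), 399--448.

\bibitem[S71]{S71} G. Shimura, \emph{Introduction to the arithmetic theory of automorphic functions}, Princeton University Press, 1971.

\bibitem[W04]{W04} G. Willis, \emph{Tidy subgroups for commuting automorphisms of totally disconnected groups: an analogue of simultaneous triangularisation of matrices}, New York J. Math. 10 (2004), 1--35.

\end{thebibliography}

\end{document}
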